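# 5-Path Vertex Cover in $O^*(4^k)$ time with one branching rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Červený and Suchý proved that 5-Path Vertex Cover can be solved in time $4^k n^{O(1)}$. We give a self-contained proof of about half a page. For any 5-vertex path, either a second such path shares exactly three vertices with it, or its component has a solution of size at most five. In the first case we branch, and in the second we use brute force. The same idea gives time $O^*((0.81d)^k)$ for $d$-Path Vertex Cover for every fixed $d$.

## 1. Introduction

Graphs are finite, simple and undirected. A *$d$-path* is a path on $d$ vertices, not necessarily induced. For fixed $d$, a *cover* of $G$ is a vertex set meeting every $d$-path. The problem $d$-Path Vertex Cover ($d$-PVC) asks, given an $n$-vertex graph $G$ and an integer $k\ge0$, to find a cover of size at most $k$ or report that none exists. The notation $O^*$ hides factors polynomial in $n$.

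We give a new proof of the main result of [1].

**Theorem 1 (Červený and Suchý).** *5-PVC can be solved deterministically in time $O^*(4^k)$.*

### Previous results

- The proof in [1] uses iterative compression and a classification of the graphs with no 5-path. Its compression routine has 16 rules, down from 51 in the conference version.
- The simplest previous proof we know is Tsur's [2]. It gives the bases $3.945$, $4.947$ and $5.951$ for $d=5,6,7$. The preprint version has six reduction rules, three branching rules and a second recursive procedure. It also needs a structural study of the paths through a fixed vertex and a joint analysis of the two recursions.
- Červený and Suchý [3] generated algorithms by computer, with bases $2.636$, $3.334$, $3.959$ and $5.654$ for $d=5,6,7,8$. The algorithm for $d=5$ has 739,542 rules.
- Treating 5-PVC as 5-Hitting Set gives the base $4.0409$ by [4]. Kundu et al. [5] solve $d$-Hitting Set in time $O^*(2^{o(k)})$, assuming a subexponential algorithm for 3-SAT. Such algorithms were announced in 2026 (see [5]). This route is asymptotically faster, but rests on far heavier machinery.

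### What is new

Our contribution is simplicity, and we claim no speed record. Section 2 is the entire proof of Theorem 1. It has one branching rule and one brute-force step. It uses no iterative compression, no classification of graphs and no cited result.

Branching on two overlapping sets is standard for hitting set problems, and Tsur [2] applies it to two paths through a fixed vertex. The new observation is that we can *prescribe* the size of the overlap, unless the component has a cover of constant size. This matters because an overlap of $j$ vertices gives $j$ branches of cost one and $(5-j)^2$ branches of cost two. The base 4 requires
$$\frac j4+\frac{(5-j)^2}{16}=1+\frac{(j-3)^2}{16}\le 1,$$
which holds only for $j=3$.

The rest of the paper is not needed for Theorem 1. Section 3 shows that the method also improves all three of Tsur's bounds and works for every $d$. The appendix gives a short proof of the $O^*(3^k)$ bound for the auxiliary problem solved by the compression routine of [1].

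## 2. Proof of Theorem 1

Call a family $\mathcal B$ of nonempty vertex sets *safe* if some minimum cover of $G$ contains a member of $\mathcal B$.

On input $(G,k)$, the algorithm fails if $k<0$. Otherwise it returns $\emptyset$ if $G$ has no 5-path. In the remaining case it finds a safe family $\mathcal B$ and *branches* on it: it calls itself on $(G-X,\,k-|X|)$ for each $X\in\mathcal B$. If the call for some $X$ returns a set $F$, it returns $F\cup X$. If all calls fail, it fails. This is correct by induction and the definition of safety.

To find $\mathcal B$, take any 5-path $P$, and let $C$ be the component of $G$ containing it.

**Case 1: $C-V(P)$ has no edge.** Then $V(P)$ is a cover of $C$. So we can find a minimum cover $X$ of $C$ in polynomial time by trying all sets of at most five vertices. Minimum covers of the components together form a minimum cover of $G$, so $\mathcal B=\{X\}$ is safe.

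**Case 2: $C-V(P)$ has an edge.** Take a component of $C-V(P)$ that contains an edge. Since $C$ is connected, some vertex $x$ of this component has a neighbour $p$ on $P$. Let $y$ be a neighbour of $x$ within this component. On at least one side of $p$, the path $P$ continues for two more vertices $q,r$. Hence $yxpqr$ is a 5-path.

Let $u,v$ be the two vertices of $P$ other than $p,q,r$. A cover that avoids $p,q,r$ must contain one of $u,v$ and one of $x,y$. So the following family is safe:
$$\mathcal B=\bigl\{\{p\},\{q\},\{r\},\{u,x\},\{u,y\},\{v,x\},\{v,y\}\bigr\}.$$

**Running time.** Since $\frac34+\frac4{16}=1$, in both cases
$$\sum_{X\in\mathcal B}4^{-|X|}\le1 .$$
The budget never drops below $-5$. By induction, the recursion tree of a call with budget $k\ge-5$ has at most $4^{k+5}$ leaves: either the call is itself a leaf, or its tree has at most $\sum_{X\in\mathcal B}4^{k-|X|+5}\le4^{k+5}$ leaves. The depth is at most $n$, and each call does polynomial work. The algorithm therefore runs in time $O^*(4^k)$ and polynomial space. ∎

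## 3. Extensions

**Theorem 2.**

(a) *Fix $d\ge2$, and put $h=\lceil d/2\rceil$ and $t=\lfloor d/2\rfloor$. Then $d$-PVC can be solved in time $O^*(\lambda_d^k)$, where*
$$\lambda_d=\tfrac12\Bigl(h+\sqrt{h^2+4t^2}\Bigr)<0.81\,d .$$

(b) *5-PVC can be solved in time $O^*(3.702^k)$.*

In particular, $\lambda_6<4.855$ and $\lambda_7<5.606$. Both [1] and the preprint version of [2] ask whether the base can be brought below $d-1$ for general $d$. Theorem 2 gives an elementary positive answer, with a base of at most $d-1.14$ for every $d\ge5$.

*Proof.* By the counting in Section 2, time $O^*(\lambda^k)$ follows if we can always find, in polynomial time, a safe family of sets of bounded size whose *weight* $\sum_X\lambda^{-|X|}$ is at most 1.

Take a $d$-path $P$ and its component $C$. If $V(P)$ covers $C$, find a minimum cover of $C$ by trying all sets of at most $d$ vertices, and branch on it alone.

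Otherwise $C-V(P)$ contains a $d$-path $Q$. Every vertex of a $d$-path is an end of a subpath with $t+1$ vertices. Follow a shortest path from $P$ to $Q$, and continue along the longer side of $Q$. (This classical step is also used in [2].) We obtain a *tail*: a $(t+1)$-path disjoint from $P$ whose first vertex has a neighbour $p$ on $P$.

**(a)** Join the first $t$ vertices of the tail to an $h$-vertex subpath of $P$ starting at $p$. This gives a $d$-path sharing exactly $h$ vertices with $P$. As in Section 2, we get a safe family of $h$ singletons and $t^2$ pairs. Its weight $h/\lambda+t^2/\lambda^2$ equals 1 at $\lambda=\lambda_d$.

To bound $\lambda_d$, put $\varphi=(1+\sqrt5)/2$, $m=d/2$ and $\mu=\varphi m<0.81d$. Then $\mu^2=m\mu+m^2$, so $\lambda_d=\mu$ for even $d$. For odd $d\ge3$ we have
$$h\mu+t^2=\mu^2+\tfrac14-(1-\varphi/2)m<\mu^2,$$
so $\lambda_d<\mu$.

**(b)** Write $P=v_1v_2v_3v_4v_5$, and let the tail be $xyz$, with $x$ adjacent to $p$. By symmetry, assume $p\in\{v_1,v_2,v_3\}$. Let $F$ be any cover.

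- **$p=v_1$.** Suppose $v_1,v_2\notin F$. Then $F$ meets the path $zyxv_1v_2v_3v_4v_5$ on both sides of $v_1v_2$. The nearest such vertices on the two sides have at most four vertices between them, which leaves six possible pairs. Together with $\{v_1\}$ and $\{v_2\}$, the weight is $2/\lambda+6/\lambda^2$.

- **$p=v_2$.** Suppose $v_2\notin F$. If $F$ misses $\{x,y,z\}$, it contains $\{v_1,v_3\}$. If it misses $\{v_3,v_4,v_5\}$, it contains $\{v_1,x\}$. Otherwise it contains a vertex from each triple. This pair can be chosen different from $\{z,v_5\}$, because $F$ meets $yxv_2v_3v_4$. Together with $\{v_2\}$, the weight is $1/\lambda+10/\lambda^2$.

- **$p=v_3$.** Suppose $v_3\notin F$. If $F$ meets $\{x,y\}$, then, as it also meets $P$, it contains one of eight pairs. Otherwise it meets both $\{v_1,v_2\}$ and $\{v_4,v_5\}$, and it contains $z$ unless it contains $\{v_2,v_4\}$. This adds one pair and three triples. Together with $\{v_3\}$, the weight is $1/\lambda+9/\lambda^2+3/\lambda^3$.

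All three weights are below 1 at $\lambda=3.702$. ∎

## Appendix. The auxiliary problem of Červený and Suchý

In [1], Theorem 1 is deduced from the following statement. Our proof bypasses it, but it also has a short proof.

**Theorem 3 ([1]).** *Suppose the vertices of $G$ are coloured red and blue, with no monochromatic 5-path. In time $O^*(3^k)$ one can find a cover consisting of at most $k$ blue vertices, or report that none exists.*

Rules 1 and 6, the first half of Rule 2 and the first case of Claim A come from [1]. Rule 4 is a variant of the twin argument used there.

*Proof.* Call a blue cover a *solution*, and define safety using minimum solutions. Use the stopping tests of Section 2, and then the first applicable rule below. Every rule shrinks the graph. It either discards a vertex at no cost or branches on at most three nonempty sets. This gives the time bound.

**Rule 1.** If a 5-path has at most three blue vertices, branch on these vertices individually.

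From now on, *every 5-path has exactly one red vertex*.

**Rule 2.** Discard a vertex lying on no 5-path, or one of two red leaves with the same neighbour.

No 5-path contains both such leaves, and either can replace the other. So the rule does not change the answer.

**Rule 3.** If a component has a solution of size at most four, branch on a minimum one alone.

**Rule 4.** If a 5-path $P$ contains distinct blue vertices $u,v$ with $N(v)\subseteq N(u)\cup\{u\}$, branch on the three blue vertices of $P$ other than $v$.

To see that this is safe, let a solution $F$ meet $P$ only in $v$. Then $(F\setminus\{v\})\cup\{u\}$ is a solution too. Indeed, a 5-path avoiding it must contain $v$, and replacing $v$ by $u$ would give a 5-path avoiding $F$.

Assume Rules 1–4 do not apply. Then *there is no blue leaf*: such a leaf $v$ would start a 5-path, whose second or third vertex could serve as $u$ in Rule 4. Call the components of the blue subgraph *pieces*. By Rule 2, every piece has a red neighbour.

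**Claim A.** *Every path joining two distinct red vertices has at least six vertices.*

Let $R$ be a shortest such path in $G$, with ends $r,r'$. It cannot have five vertices. We exclude the three shorter cases.

- **$R=rr'$.** A 5-path through $r$ avoids $r'$. Its middle vertex is $r$, since otherwise $r'$ extends a 4-path starting at $r$. As $r'$ lies on a 5-path avoiding $r$, it has a neighbour $z\ne r$. Extend $zr'r$ along a half of the first path that avoids $z$. This gives a 5-path with two red vertices.

- **$R=rar'$.** By Rule 2 we may assume that $r$ has a neighbour $z\neq a$. By minimality of $R$, $z$ is blue. The 4-path $zrar'$ cannot be extended at either end. Also $z$ is not adjacent to $r'$, since the resulting 4-cycle and an adjacent fifth vertex would give a 5-path through $r$ and $r'$. As $z$ is not a leaf, $N(z)=\{r,a\}$ and $N(r')=\{a\}$. A 5-path through $r'$ therefore starts with $r'a$. It avoids $r$, and hence $z$. Replacing $r'$ by $z$ gives a blue 5-path.

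- **$R=rabr'$.** The path $R$ has no chord and cannot be extended, so $r,r'$ are leaves. Let $D$ be the piece containing $a,b$. Suppose a third red vertex has a neighbour in $D$. A shortest path from it through $D$ to $\{a,b\}$ extends to paths ending at $r$ and at $r'$, with $j$ and $j+1$ vertices in some order. Minimality gives $j\ge4$. Their interiors are blue, so $j+1\le6$. Thus one of them is a 5-path with two red vertices, which is impossible. Hence $D\cup\{r,r'\}$ is a component of $G$. It has the solution $\{a,b\}$, so Rule 3 applies.

**Claim B.** *A piece with distinct red neighbours $w,w'$ is the interior of a path $wlss'l'w'$ whose four inner vertices have degree two in $G$.*

A path from $w$ to $w'$ through the piece has exactly six vertices, by Claim A and the absence of blue 5-paths. Write it as $wlss'l'w'$. By Claim A it has no chord, and its inner vertices have no further red neighbours. A further blue neighbour of $l$ or $l'$ would give a blue 5-path.

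Suppose $s$ has a further blue neighbour $z$. Any blue neighbour of $z$ other than $s$ would give a blue 5-path. Since $z$ is not a leaf, it has a red neighbour, which must be $w$ by Claim A. Then $N(l)\subseteq N(z)$, and Rule 4 applies to $zwlss'$. The same argument applies to $s'$, proving the claim.

**Rule 5.** Suppose a piece $D$ has exactly one red neighbour $w$.

A longest path of $D$ has at most four vertices. It meets every edge of $D$, since otherwise an attached edge, found as in Section 2, would extend its longer side to a longer path. There is a path $wxy$ with $x,y\notin D$. Otherwise, deleting that longest path from the component of $w$ would leave a star and isolated vertices, and Rule 3 would apply. By Claim A, $x$ and $y$ are blue.

Let $A=N(w)\cap D$. Let $Z\subseteq D$ be a smallest set meeting all edges of $D$ with an end in $A$, and choose $Z=A$ if possible. Then $|Z|\le4$, so $Z$ can be found by brute force. Also $Z\ne\emptyset$, as there is no blue leaf. *Branch on $\{x\}$, $\{y\}$ and $Z$.*

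For safety, let $F$ be a minimum solution avoiding $x,y$. It meets each edge $ab$ of $D$ with $a\in A$, because $bawxy$ is a 5-path. So $F'=(F\setminus D)\cup Z$ satisfies $|F'|\le|F|$. If $F'$ is a solution, we are done.

Otherwise, consider any 5-path avoiding $F'$. It meets $D$, and hence contains $w$. In $G-F'$ the vertices of $A\setminus Z$ are leaves. So the path has the form $awpqr$ with $a\in A\setminus Z$ and $p,q,r\notin D\cup F$. Every neighbour of $w$ outside $\{p,q,r\}$ must then lie in $F$. This has two consequences.

- We have $x\in\{p,q,r\}$. As the path was arbitrary, $F'\cup\{x\}$ is a solution.
- We have $A\subseteq F$. As $Z\ne A$, the choice of $Z$ gives $|Z|<|A|\le|F\cap D|$.

So $F'\cup\{x\}$ is a minimum solution containing $Z$.

**Rule 6.** Now every piece is as in Claim B. Choose one, $lss'l'$, and branch on $\{l\}$ and $\{l'\}$.

For safety, take a minimum solution $F$. Form $F'$ by replacing each vertex of $F$ in the middle of a piece with the adjacent end of that piece. Then $|F'|\le|F|$. Since $F$ meets every piece, $F'$ contains an end of every piece.

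A red vertex $w$ has at most one neighbour outside $F'$. Indeed, two such neighbours $l_1,l_2$, with their adjacent middle vertices $s_1,s_2$, would give a 5-path $s_1l_1wl_2s_2$ avoiding $F$. So each component of $G-F'$ has at most three blue vertices and at most one red vertex. Hence $F'$ is a minimum solution containing $l$ or $l'$. ∎
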